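\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{char}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Dl}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\vf}{\varphi}
\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\lb}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\sst}{\subseteq}

\begin{document}

\noindent{\Large Transposed Poisson structures on arbitrary Lie algebras}

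\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} {\it Let $\LL$ be a Lie algebra of any dimension over a field of characteristic different from $2$ and $3$. Call $\LL$ singular if $[\LL,\LL]$ is a proper ideal with non-zero centralizer. We first prove that the $\frac12$-derivations of a non-singular (for instance, perfect) Lie algebra form a commutative associative algebra. We then show that the transposed Poisson structures on any $\LL$ are the $1$-forms of certain Lie--Rinehart structures on $\LL$, and that for non-singular $\LL$ they are exactly the $\frac12$-biderivations. A non-trivial transposed Poisson structure exists if and only if $\LL$ is singular or has a $\frac12$-derivation outside its centroid. For finite-dimensional $\LL$ of characteristic zero it exists if and only if $\LL$ is singular. Finally, we list all the structures on a class of Lie algebras with a root space decomposition that includes the Lie incidence algebras.}

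\tableofcontents

\section*{Introduction}

Poisson algebras came from mechanics and geometry, and they are now a standard tool in quantization and in the theory of operads. By interchanging the two products in the Leibniz rule, Bai, Bai, Guo and Wu~\cite{bai20} arrived at \textit{transposed Poisson algebras}. A unital algebra of this kind is just a commutative algebra with a derivation $\partial$ and the bracket $x\partial(y)-\partial(x)y$. A finite-dimensional one over an algebraically closed field is the direct sum of a unital ideal and a nilpotent ideal~\cite{FO26}. The lack of a comparable description in the non-unital case is pointed out in~\cite{FO26,LaRosa}.

Much of the literature deals with one problem: given a Lie algebra, decide whether it carries a non-trivial transposed Poisson structure, and find all of them. Ferreira, Kaygorodov and Lopatkin~\cite{FKL} observed that the multiplications of such a structure are $\frac12$-derivations in the sense of Filippov~\cite{fil98}. This gives a necessary condition for existence, which is not sufficient~\cite{KKh}. The problem has since been solved one family at a time: for the Witt, Virasoro and finite-dimensional semisimple algebras in~\cite{FKL}, for algebras of Witt and Virasoro type in~\cite{KKwitt,YH,KKS}, for Galilean algebras in~\cite{KLZ}, for Zassenhaus algebras in~\cite{FO26} and for Lie incidence algebras in~\cite{KKinc}. Existence for finite-dimensional complex solvable Lie algebras was proved in~\cite{KLZ}. Further results and a list of open questions are collected in~\cite{BFK}.

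Here we treat the problem for an arbitrary Lie algebra $\LL$ over a field of characteristic different from $2$ and $3$. Our starting point is the work of Kaygorodov and Khrypchenko~\cite{KKinc}, who single out two constructions that make sense on any Lie algebra: the structures of Poisson type and the mutational ones. We say that $\LL$ is \textit{singular} if $\LL\ne[\LL,\LL]$ and $[\LL,\LL]$ has a non-zero centralizer. In this case one of the two constructions gives a non-trivial structure. The main result of the first part of the paper, Theorem~\ref{commutativity}, says that in all other cases \textit{the $\frac12$-derivations of $\LL$ commute and are closed under composition}. This was known for prime Lie algebras~\cite[Theorem 5]{fil99}.

The second part contains the two main theorems on transposed Poisson structures. By Theorem~\ref{description}, \textit{every transposed Poisson structure on every Lie algebra is $x\cdot y=\omega(x)y$ for a $1$-form $\omega$ of a Lie--Rinehart structure modelled on the vector fields of a curve}. If $\LL$ is non-singular, then one Lie--Rinehart structure serves for all the products. Commutativity and associativity are then automatic, and the transposed Poisson structures form a vector space. Theorem~\ref{existence} settles the existence problem: \textit{$\LL$ has a non-trivial transposed Poisson structure if and only if it has a non-zero $\frac12$-biderivation, if and only if it is singular or has a $\frac12$-derivation outside its centroid}.

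In the last part we make these results explicit. By Theorem~\ref{finite-dim}, \textit{a finite-dimensional Lie algebra over an algebraically closed field of characteristic zero has a non-trivial transposed Poisson structure if and only if it is not perfect and has a one-dimensional ideal}. Theorem~\ref{split} lists all the structures on the Lie algebras with a non-resonant root space decomposition. For incidence algebras it recovers the three families of~\cite{KKinc}, together with an associativity condition that links two of them. Along the way we answer Questions 2 and 3 of~\cite{BFK} and the finite-dimensional case of Question 4. We do not classify the structures on all singular Lie algebras up to isomorphism: for abelian $\LL$ this would mean classifying all commutative associative algebras.

\section{Definitions and preliminaries}

Throughout, $K$ is a field with $\ch K\ne 2,3$ and $\LL$ is a Lie algebra over $K$, possibly infinite-dimensional. We write $\LL'=[\LL,\LL]$, $\LL''=[\LL',\LL']$, $\LL'''=[\LL'',\LL'']$, and $Z(\LL)$ for the center. Define an ascending chain of ideals by
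\[
C_0=\{0\},\qquad C_{i+1}=\{x\in\LL\mid [\LL',x]\sst C_i\}.
\]
Thus $C:=C_1$ is the centralizer of $\LL'$. We shall often use the following elementary fact.
\begin{enumerate}
\item[(S)] A trilinear map that is symmetric in one pair of its arguments and skew-symmetric in another pair is zero.
\end{enumerate}

\subsection{$\delta$-derivations}

Let $M$ be an $\LL$-module and $\delta\in K$. A linear map $\theta:\LL\to M$ is a \textit{$\delta$-derivation} if
\[
\theta([x,y])=\delta\big(x.\theta(y)-y.\theta(x)\big).
\]
A bilinear map $\LL\times\LL\to M$ is a \textit{$\delta$-biderivation} if it is a $\delta$-derivation in each argument. When $M$ is not mentioned, it is the adjoint module. The space of $\frac12$-derivations is denoted by $\Dl(\LL,M)$, and $\Dl(\LL):=\Dl(\LL,\LL)$.

The natural action of $x\in\LL$ on $\vf\in\Hom(\LL,M)$ will be written as
\[
x(\vf)y=x.\vf(y)-\vf([x,y]).
\]
For $M=\LL$ we have $x(\vf)=[\ad x,\vf]$, so $\LL$ acts by derivations of the associative algebra $\End(\LL)$. The invariants of this action form the \textit{centroid} $\G(\LL)$, which is contained in $\Dl(\LL)$.

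\begin{lem}\label{basic}
Let $M$ be an $\LL$-module.
\begin{enumerate}[(i)]
\item A linear map $\vf:\LL\to M$ is a $\frac12$-derivation if and only if
\begin{equation}\label{sym}
x(\vf)y=y(\vf)x\quad\text{for all }x,y\in\LL.
\end{equation}
\item $\Dl(\LL,M)$ is a submodule of $\Hom(\LL,M)$. For $\vf\in\Dl(\LL,M)$, the map $d\vf(x,y):=x(\vf)y$ is a symmetric $\frac12$-biderivation.
\item The commutator of two elements of $\Dl(\LL)$ is a $\frac14$-derivation.
\item Every symmetric $\frac12$-biderivation $m$ satisfies
\begin{equation}\label{cyc}
m(x,[y,z])+m(y,[z,x])+m(z,[x,y])=0.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We have $x(\vf)y-y(\vf)x=x.\vf(y)-y.\vf(x)-2\vf([x,y])$, which gives (i). This expression defines a module homomorphism $\Hom(\LL,M)\to\Hom(\Lambda^2\LL,M)$ with kernel $\Dl(\LL,M)$. So $x(\vf)\in\Dl(\LL,M)$ for $\vf\in\Dl(\LL,M)$, and (ii) follows from \eqref{sym}. For (iii), subtract from
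\[
4\vf\psi[x,y]=[\vf\psi x,y]+[\psi x,\vf y]+[\vf x,\psi y]+[x,\vf\psi y]
\]
the same equality with $\vf$ and $\psi$ interchanged. For (iv), take the cyclic sum of $2m(x,[y,z])=y.m(x,z)-z.m(x,y)$.
\end{proof}

\subsection{Transposed Poisson algebras}

\begin{defn}[see \cite{bai20}]
A \textit{transposed Poisson structure} on $\LL$ is a commutative associative product $\cdot$ on $\LL$ such that
\[
2z\cdot[x,y]=[z\cdot x,y]+[x,z\cdot y].
\]
The triple $(\LL,\cdot,[\cdot,\cdot])$ is then a \textit{transposed Poisson algebra}. The structure is \textit{trivial} if $\LL\cdot\LL=\{0\}$.
\end{defn}

Write $R_x(y)=x\cdot y$. A commutative product is associative exactly when the operators $R_x$ commute. Hence a transposed Poisson structure is the same as a symmetric $\frac12$-biderivation with commuting multiplication operators.

\begin{defn}
The Lie algebra $\LL$ is \textit{singular} if $\LL\ne\LL'$ and $C\ne\{0\}$.
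\end{defn}

Perfect Lie algebras are non-singular. So are the Lie algebras without non-zero abelian ideals, because $[C,C]\sst C\cap\LL'$ and $C\cap\LL'$ is abelian.

Following \cite{KKinc}, we say that a structure is \textit{of Poisson type} if $\LL\cdot\LL'=\{0\}$ and $\LL\cdot\LL\sst Z(\LL)$, and \textit{mutational} if $x\cdot y=[x,[y,c]]$ for some $c\in C$. (In \cite{KKinc} the element $c$ is taken from $C\cap\LL'$.) The constructions in the next lemma are those of \cite{KKinc,BFK}.

\begin{lem}\label{elementary}
If $c\in C$, then $\ad c\in\Dl(\LL)$, and $x\cdot y=[x,[y,c]]=-d(\ad c)(x,y)$ is a transposed Poisson structure. Every singular Lie algebra has a non-trivial structure that is of Poisson type or mutational.
\end{lem}
\begin{proof}
The derivation $\ad c$ vanishes on $\LL'$, so it is a $\frac12$-derivation. By Lemma~\ref{basic}(ii), the product is a symmetric $\frac12$-biderivation. It takes values in $\LL'$ and vanishes on $\LL\times\LL'$, so it is associative.

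Let $\LL$ be singular. If $Z(\LL)=\{0\}$, then the above product is non-zero for every non-zero $c\in C$. Otherwise take $0\ne z\in Z(\LL)$ and a linear form $f\ne0$ with $f(\LL')=0$, and put $x\cdot y=f(x)f(y)z$.
\end{proof}

\subsection{Witt structures}

\begin{defn}
A \textit{Witt structure} on $\LL$ is a commutative unital subalgebra $A\sst\End(\LL)$ such that
\[
x(a)\in A\quad\text{and}\quad x(a)y=y(a)x\qquad\text{for all }x,y\in\LL,\ a\in A.
\]
A \textit{$1$-form} of $A$ is a linear map $\omega:\LL\to A$ with $\omega(x)y=\omega(y)x$ for all $x,y\in\LL$. The $A$-module of $1$-forms is denoted by $\Omega(A)$.
\end{defn}

By Lemma~\ref{basic}(i), a Witt structure is contained in $\Dl(\LL)$. For $a,b\in A$ we have $(ax)(b)y=y(b)ax=a\,y(b)x=a\,x(b)y$. Therefore
\begin{equation}\label{LR}
[x,ay]=a[x,y]+x(a)y,\qquad (ax)(b)=a\,x(b),
\end{equation}
that is, $\LL$ is a Lie--Rinehart algebra over $A$. The identity $x(a)y=y(a)x$ is a rank one condition. In the basic example, $\LL$ consists of the vector fields on a smooth affine curve, $A$ of the regular functions, and $\Omega(A)$ of the regular $1$-forms.

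\begin{lem}\label{generation}
Let $V\sst\Dl(\LL)$ be a submodule whose elements commute pairwise. Then the unital subalgebra $A\sst\End(\LL)$ generated by $V$ is a Witt structure.
\end{lem}
\begin{proof}
The algebra $A$ is commutative and $\LL$-stable. If $a,b\in A$ satisfy \eqref{sym}, then so does $ab$, because $x(ab)y=a\,x(b)y+b\,x(a)y$.
\end{proof}

\section{$\frac12$-derivations of an arbitrary Lie algebra}

\subsection{Skew-symmetric $\delta$-biderivations}

The proof of the next lemma expands a biderivation in two ways, as is done for $\delta=1$ in~\cite{BZ}. For $\delta=1$ the conclusion is false, the bracket itself being a counterexample.

\begin{lem}\label{skew}
Let $\delta\ne0,1$ and let $G:\LL\times\LL\to M$ be a skew-symmetric $\delta$-biderivation. Then $\LL'.G(\LL,\LL)=\{0\}$ and $G(\LL,\LL'')=\{0\}$.
\end{lem}
\begin{proof}
Put $k=\delta^{-1}$ and $T(x,y,u,v)=[x,y].G(u,v)$. Then $T$ is skew-symmetric in $x,y$ and in $u,v$. Any $\delta$-derivation $\theta$ satisfies
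\[
k^2\theta([[x,y],u])=k[x,y].\theta(u)-u.x.\theta(y)+u.y.\theta(x).
\]
The cyclic sum over $x,y,u$ reads $0=(k-1)\sum[x,y].\theta(u)$. Taking $\theta=G(\cdot,v)$, we get
\[
T(x,y,u,v)+T(y,u,x,v)+T(u,x,y,v)=0.
\]
As for a curvature tensor, we add this identity over the four cyclic shifts of $(x,y,u,v)$. Eight terms cancel, and the others give $2T(u,x,y,v)=2T(y,v,u,x)$. So $T$ does not change when its two pairs of arguments are interchanged.

Expanding first in the first argument and then in the second, we have
\[
k^2G([x,y],[u,v])=x.u.G(y,v)-x.v.G(y,u)-y.u.G(x,v)+y.v.G(x,u).
\]
The opposite order of expansion gives the same sum with the two acting elements interchanged in each term. Hence
\[
T(x,u,y,v)-T(x,v,y,u)-T(y,u,x,v)+T(y,v,x,u)=0.
\]
By the symmetry in pairs, this says that $T(x,u,y,v)=T(x,v,y,u)$. Thus $T$ is symmetric in its second and fourth arguments and skew-symmetric in the first and second. By (S), $T=0$. Finally, for $u,v\in\LL'$ we obtain $kG(x,[u,v])=u.G(x,v)-v.G(x,u)=0$.
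\end{proof}

\subsection{Commutators of $\frac12$-derivations}

\begin{lem}\label{key}
For any $\vf,\psi\in\Dl(\LL)$, the map
\[
G_{\vf,\psi}(x,y)=[x(\vf),\psi]y+[x(\psi),\vf]y
\]
is a skew-symmetric $\frac14$-biderivation of $\LL$.
\end{lem}
\begin{proof}
By definition $[x,\psi y]=\psi[x,y]+x(\psi)y$, and \eqref{sym} gives $[\vf x,y]=\vf[x,y]-x(\vf)y$. Therefore
\begin{align*}
[\vf x,\psi y]&=\vf\psi[x,y]+\vf\,x(\psi)y-x(\vf)\psi y,\\
[\psi y,\vf x]&=\psi\vf[y,x]+\psi\,y(\vf)x-y(\psi)\vf x.
\end{align*}
Add these equalities and use $x(\psi)y=y(\psi)x$ and $y(\vf)x=x(\vf)y$. The result is
\begin{equation}\label{comm-on-bracket}
[\vf,\psi]([x,y])=[x(\vf),\psi]y+[y(\psi),\vf]x.
\end{equation}
Adding to \eqref{comm-on-bracket} the same equality with $x$ and $y$ interchanged, we find that $G_{\vf,\psi}$ is skew-symmetric. By Lemma~\ref{basic}(ii),(iii), it is a $\frac14$-derivation in $y$, and hence also in $x$.
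\end{proof}

\begin{lem}\label{propagation}
Let $\vf,\psi\in\Dl(\LL)$ be such that $\vf\psi=\psi\vf\in\Dl(\LL)$. Then $[x(\vf),\psi]=0$ for all $x\in\LL$.
\end{lem}
\begin{proof}
Put $P(x,y)=[x(\vf),\psi]y$. Applying $x$ to $[\vf,\psi]=0$, we get $[x(\vf),\psi]=[x(\psi),\vf]$. So $2P=G_{\vf,\psi}$ is skew-symmetric. On the other hand,
\[
P(x,y)=x(\vf\psi)y-\psi\,x(\vf)y-\vf\,x(\psi)y
\]
is symmetric by \eqref{sym}. Thus $P=0$.
\end{proof}

\begin{prop}\label{commutator}
Let $\vf,\psi\in\Dl(\LL)$ and $\theta=[\vf,\psi]$. Then $\theta(\LL''')=\{0\}$ and $\theta(\LL)\sst C_3$.
\end{prop}
\begin{proof}
Let $N$ be the space of linear maps $\LL\to C$ that vanish on $\LL''$. It is a submodule of $\End(\LL)$, since $C$ and $\LL''$ are ideals. We write $\equiv$ for congruence modulo $N$. Since $\ch K\ne3$, we have $\frac14\ne1$, and Lemmas~\ref{skew} and~\ref{key} give $G_{\vf,\psi}(x,\cdot)\in N$. Hence
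\begin{equation}\label{half}
x([\vf,\psi])=[x(\vf),\psi]+[\vf,x(\psi)]=2[x(\vf),\psi]-G_{\vf,\psi}(x,\cdot)\equiv2[x(\vf),\psi].
\end{equation}
This holds for every pair of $\frac12$-derivations, in particular for $x(\vf)$ and $\psi$. So
\[
y(x(\theta))\equiv2\,y([x(\vf),\psi])\equiv4[y(x(\vf)),\psi].
\]
Antisymmetrizing in $x,y$, we get $z(\theta)\equiv4[z(\vf),\psi]$ for $z=[y,x]$. But $z(\theta)\equiv2[z(\vf),\psi]$ by \eqref{half}. Consequently,
\begin{equation}\label{almost-invariant}
z(\theta)\in N\quad\text{for all }z\in\LL'.
\end{equation}

As $\theta$ is a $\frac14$-derivation, we have $2\theta([z,y])=z(\theta)y-y(\theta)z$ for all $y,z\in\LL$. By \eqref{almost-invariant}, the right-hand side lies in $C_1$ if $y,z\in\LL'$, and it is zero if $y,z\in\LL''$. So $\theta(\LL'')\sst C_1$ and $\theta(\LL''')=\{0\}$. Now let $z\in\LL'$. Then
\[
[z,\theta(y)]=\theta([z,y])+z(\theta)y\in\theta([z,y])+C_1.
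\]
Taking $y\in\LL'$, we obtain $\theta(\LL')\sst C_2$. Taking then an arbitrary $y$, we obtain $\theta(\LL)\sst C_3$.
\end{proof}

\begin{thrm}\label{commutativity}
Let $\LL$ be a non-singular Lie algebra. Then $\Dl(\LL)$ is a commutative subalgebra of $\End(\LL)$, and it is the greatest Witt structure on $\LL$.
\end{thrm}
\begin{proof}
Either $\LL=\LL'''$ or $C_3=\{0\}$. By Proposition~\ref{commutator}, the elements of $\Dl(\LL)$ commute. By Lemma~\ref{generation}, they generate a Witt structure. It remains to recall that every Witt structure is contained in $\Dl(\LL)$.
\end{proof}

\begin{rem}
Neither hypothesis can be dropped. An abelian $\LL$ has $\Dl(\LL)=\End(\LL)$. For $\ch K=3$, consider the simple Lie algebra $K^3$ with the cross product. A symmetric matrix $\vf$ of trace zero satisfies $[\vf x,y]+[x,\vf y]=-\vf[x,y]=2\vf[x,y]$, and such matrices do not commute.
\end{rem}

\section{Transposed Poisson structures on an arbitrary Lie algebra}

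\subsection{The description}

\begin{thrm}\label{description}
Let $\LL$ be a Lie algebra over a field of characteristic different from $2$ and $3$.
\begin{enumerate}[(i)]
\item A product on $\LL$ is a transposed Poisson structure if and only if it has the form
\[
x\cdot y=\omega(x)y
\]
for some Witt structure $A$ on $\LL$ and some $\omega\in\Omega(A)$.
\item If $\LL$ is non-singular, then every $\frac12$-biderivation of $\LL$ is commutative and associative. The transposed Poisson structures on $\LL$ are thus exactly the $\frac12$-biderivations, and they form the $\Dl(\LL)$-module $\Omega(\Dl(\LL))$.
\end{enumerate}
\end{thrm}
\begin{proof}
(i) If $\omega\in\Omega(A)$, then $\omega(x)y$ is a commutative product whose multiplication operators are commuting $\frac12$-derivations. So it is a transposed Poisson structure.

Conversely, let $\cdot$ be a transposed Poisson structure, and put
\[
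Y=\{\vf\in\Dl(\LL)\mid[\vf,R_u]=0\text{ for all }u\in\LL\}.
\]
Then $R_u\in Y$ for all $u$. If $\vf\in Y$, then $\vf(u\cdot y)=\vf R_y(u)=R_y\vf(u)=\vf(u)\cdot y$, that is, $\vf R_u=R_{\vf(u)}\in\Dl(\LL)$. By Lemma~\ref{propagation}, $x(\vf)\in Y$ for all $x\in\LL$. So $Y$ is a submodule of $\Dl(\LL)$.

Let $V$ consist of the elements of $Y$ that commute with all of $Y$. For $\psi\in V$ and $\vf\in Y$ we have $[x(\psi),\vf]=x([\psi,\vf])-[\psi,x(\vf)]=0$, so $V$ is a submodule too. It contains all $R_u$. By Lemma~\ref{generation}, $V$ generates a Witt structure $A$, and $\omega(u)=R_u$ is the required $1$-form.

(ii) The symmetric and skew-symmetric parts of a $\frac12$-biderivation $m$ are $\frac12$-biderivations. By Lemma~\ref{skew}, the skew-symmetric part takes values in $C$ and vanishes on $\LL\times\LL''$. As $\LL$ is non-singular, this part is zero. So $x\mapsto m(x,\cdot)$ is a $1$-form of the Witt structure $\Dl(\LL)$ of Theorem~\ref{commutativity}, and (i) applies.
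\end{proof}

Part (i) is the non-unital counterpart of the description of unital transposed Poisson algebras by derivations. The two are related by localization.

\begin{cor}
Every transposed Poisson algebra has an ideal, nil with respect to $\cdot$, such that the quotient embeds into a unital transposed Poisson algebra.
\end{cor}
\begin{proof}
Take $A$ and $\omega$ as in Theorem~\ref{description}(i). Then $\omega(x\cdot y)=\omega(x)\omega(y)$. By \eqref{cyc},
\[
\big(x(\omega(y))-y(\omega(x))\big)z=[x,y\cdot z]+[x\cdot z,y]+y\cdot[z,x]+x\cdot[y,z]=z\cdot[x,y],
\]
so $\omega([x,y])=x(\omega(y))-y(\omega(x))$.

Fix $e\in\LL$ and put $f=\omega(e)$. The derivation $a\mapsto e(a)$ extends to the localization $A_f$; let $\partial$ be $f^{-1}$ times this extension. From $fx=\omega(x)e$ and \eqref{LR} we get $x(a)=\omega(x)\partial(a)$ in $A_f$. Hence $\omega$ induces a homomorphism of transposed Poisson algebras $\LL\to A_f$, where the bracket on $A_f$ is $a\partial(b)-\partial(a)b$. If $e$ lies in its kernel, then $f$ is nilpotent, and so is $e$. The product of these homomorphisms over all $e\in\LL$ therefore has a nil kernel.
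\end{proof}

The next corollary explains why the structures on the Witt algebra~\cite{FKL} and on the Zassenhaus algebras~\cite{FO26} are mutations of a single product. The $\frac12$-derivations of these algebras were computed in~\cite{Z10}.

\begin{cor}
Let $B$ be a unital commutative associative algebra with a derivation $\partial$ such that $\partial(B)$ has zero annihilator in $B$. Let $\LL$ be the space $B$ with the bracket $[a,b]=a\partial(b)-\partial(a)b$. Then $\Dl(\LL)$ consists of the multiplications by elements of $B$, and the transposed Poisson structures on $\LL$ are the products $a\cdot b=awb$, $w\in B$.
\end{cor}
\begin{proof}
Since $2a\partial(b)=[1,ab]+[a,b]$, the ideal $J=B\partial(B)$ is contained in $\LL'$. For $c\in C$, $z\in J$ and $b\in B$ we have $0=[c,bz]-b[c,z]=c\,\partial(b)z$. So $cJ^2=\{0\}$, whence $c=0$, and $\LL$ is non-singular. The multiplications of $B$ are $\frac12$-derivations. By Theorem~\ref{commutativity}, each $\vf\in\Dl(\LL)$ commutes with them, so $\vf(b)=\vf(1)b$. It follows that any transposed Poisson structure satisfies $a\cdot b=a(1\cdot1)b$. The converse is clear.
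\end{proof}

\subsection{The existence criterion}

\begin{thrm}\label{existence}
For a Lie algebra $\LL$ over a field of characteristic different from $2$ and $3$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\LL$ has a non-trivial transposed Poisson structure;
\item $\LL$ has a non-zero $\frac12$-biderivation;
\item $\Dl(\LL)\ne\G(\LL)$, or $\LL$ is singular;
\item $\Dl(\LL)\ne\G(\LL)$, or $\LL\ne\LL'$ and $Z(\LL)\ne\{0\}$.
\end{enumerate}
\end{thrm}
\begin{proof}
(i)$\Rightarrow$(ii) is obvious.

(ii)$\Rightarrow$(iii). Suppose that $\LL$ is non-singular and $\Dl(\LL)=\G(\LL)$. Let $m$ be a $\frac12$-biderivation. It is symmetric by Theorem~\ref{description}(ii). So the expression $[m(z,x),y]=m(z,[x,y])$ is symmetric in $z,x$ and skew-symmetric in $x,y$, and it vanishes by (S). Thus $m(\LL,\LL)\sst C$ and $m(\LL,\LL')=\{0\}$, which forces $m=0$.

(iii)$\Rightarrow$(i). For singular $\LL$ use Lemma~\ref{elementary}. Otherwise take $\vf\in\Dl(\LL)\setminus\G(\LL)$. Then
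\[
x\cdot y=d\vf(x,y)=\tfrac12\big([x,\vf(y)]+[y,\vf(x)]\big)
\]
is a non-zero $\frac12$-biderivation. It is a transposed Poisson structure by Theorem~\ref{description}(ii).

(iv)$\Rightarrow$(iii) holds because $Z(\LL)\sst C$. For (iii)$\Rightarrow$(iv), let $\LL$ be singular with $Z(\LL)=\{0\}$ and take $0\ne c\in C$. Then $\ad c\in\Dl(\LL)$ and $d(\ad c)\ne0$, so $\ad c\notin\G(\LL)$.
\end{proof}

The second part of \cite[Question 2]{BFK} asks for a Lie algebra with non-trivial $\frac12$-derivations and $\frac12$-biderivations but without non-trivial transposed Poisson structures. By Theorem~\ref{existence}, there is none.

\section{Transposed Poisson structures on two classes of Lie algebras}

\subsection{Finite-dimensional Lie algebras}

Let $I(\LL)$ be the set of $x\in\LL$ such that $m(x,\LL)=\{0\}$ for every $\frac12$-biderivation $m$ of $\LL$.

\begin{lem}\label{ideal}
$I(\LL)$ is an ideal, and it commutes with the values of every $\frac12$-biderivation.
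\end{lem}
\begin{proof}
Let $x\in I(\LL)$, $y,r\in\LL$, and let $m$ be a $\frac12$-biderivation. By Lemma~\ref{basic}(ii), the $\frac12$-biderivations form a submodule of $\Hom(\LL\otimes\LL,\LL)$. Hence $0=(y.m)(x,r)=-m([y,x],r)$, and $I(\LL)$ is an ideal. Then $[x,m(y,r)]=2m([x,y],r)+[y,m(x,r)]=0$.
\end{proof}

\begin{lem}\label{sl2}
Let $\ch K=0$ and let $S\cong\Sl_2(K)$ be a subalgebra of $\LL$ that acts locally finitely on $\LL$. Then $S\sst I(\LL)$.
\end{lem}
\begin{proof}
\textit{Step 1.} If $M$ is a finite-dimensional $S$-module, then $S$ acts trivially on $\Dl(S,M)$. This is a case of the $\delta$-first Whitehead lemma of~\cite{ZZ}; here is a direct argument. Let $e,h,f$ be the standard basis of $S$. By complete reducibility, it suffices to show that $\vf=0$ whenever $\vf\in\Dl(S,M)$, $e(\vf)=0$ and $h(\vf)=n\vf$ with an integer $n>0$. We apply \eqref{sym} three times. First, $n\vf(e)=e(\vf)h=0$. Next, $\vf(h)=f(\vf)e=e(\vf)f=0$. Finally, $n\vf(f)=f(\vf)h=-2\vf(f)$, so $\vf(f)=0$.

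\textit{Step 2.} Let $m$ be a $\frac12$-biderivation of $\LL$. Then $m(S,S)=\{0\}$. Indeed, by Lemma~\ref{skew} applied to $S$, the restriction of $m$ to $S\times S$ is symmetric. Its values lie in a finite-dimensional $S$-submodule of $\LL$, so Step 1 gives $m(x,[y,z])=[y,m(x,z)]$ for $x,y,z\in S$. This expression vanishes by (S).

\textit{Step 3.} Let $x,y,z\in S$, $r\in\LL$ and $\vf=m(x,\cdot)$. By Step 2, $[y,\vf(r)]=2\vf([y,r])$. Using this once for $[y,z]$, and then successively for $y$ and $z$, we obtain
\[
2\vf([[y,z],r])=[[y,z],\vf(r)]=4\vf([[y,z],r]).
\]
So $S$ commutes with $m(S,\LL)$. Therefore $2m([y,z],r)=[y,m(z,r)]-[z,m(y,r)]=0$, and $m(S,\LL)=\{0\}$.
\end{proof}

\begin{thrm}\label{finite-dim}
Let $\LL$ be a finite-dimensional Lie algebra over a field $K$ of characteristic zero, and let $P$ be the intersection of its derived series.
\begin{enumerate}[(i)]
\item Every transposed Poisson structure satisfies $P\cdot\LL=[P,\LL\cdot\LL]=\{0\}$.
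\item $\LL$ has a non-trivial transposed Poisson structure if and only if it is singular. For algebraically closed $K$, this means that $\LL$ is not perfect and has a one-dimensional ideal.
\item If $\LL$ is non-singular, then $\Dl(\LL)=\G(\LL)$.
\end{enumerate}
\end{thrm}
\begin{proof}
Transposed Poisson structures extend to the algebraic closure of $K$, and the formation of $P$, $\LL'$ and $C$ commutes with this extension. So in (i) and in the ``only if'' part of (ii) we may assume that $K$ is algebraically closed. A Levi subalgebra of $\LL$ is then generated by copies of $\Sl_2(K)$, and it lies in $I(\LL)$ by Lemmas~\ref{ideal} and~\ref{sl2}. Hence $\LL/I(\LL)$ is solvable and $P\sst I(\LL)$. This proves (i).

Suppose that there is a non-trivial structure. By (i), $P\ne\LL$, so $\LL$ is not perfect. Again by (i), the centralizer of $P$ is a non-zero module over the solvable Lie algebra $\LL/P$. By Lie's theorem, it contains a one-dimensional ideal of $\LL$. Any such ideal lies in $C$, so $\LL$ is singular. The converse is Lemma~\ref{elementary}. Moreover, if $C\ne\{0\}$ and $K$ is algebraically closed, then the abelian Lie algebra $\LL/\LL'$ has a common eigenvector in $C$, which spans an ideal. This proves (ii), and (iii) follows from (ii) and Theorem~\ref{existence}.
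\end{proof}

In particular, a finite-dimensional perfect Lie algebra of characteristic zero has no non-zero $\frac12$-biderivations. The analogous statement for symmetric $1$-biderivations is proved in~\cite{BBO}.

\subsection{Lie algebras with a root space decomposition}

We return to $\ch K\ne2,3$. Assume that $\LL$ has a finite-dimensional abelian subalgebra $H$ such that
\[
\LL=H\oplus\nn,\qquad\nn=\bigoplus_{\af\in\Phi}\LL_\af,\qquad\LL_\af=\{x\in\LL\mid[h,x]=\af(h)x\text{ for all }h\in H\},
\]
where $\Phi\sst H^*\setminus\{0\}$ is the set of roots. Both $\Phi$ and the dimensions of the $\LL_\af$ may be infinite. We put $\LL_0=H$. Since $\LL'=\nn+[\nn,\nn]$, the ideal $C$ is the centralizer of $\nn$.

\begin{defn}
The decomposition is \textit{non-resonant} if, whenever a root $\gm$ is proportional to another root, no non-zero element of $\LL_\gm$ commutes with all $\LL_\af$, $\af\in\Phi\setminus K\gm$. A root is \textit{extreme} if it does not lie in the linear span of the other roots. The set of extreme roots is denoted by $\Phi_e$.
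\end{defn}

For $\af\in\Phi_e$, fix $h_\af\in H$ such that $\af(h_\af)=1$ and $\beta(h_\af)=0$ for all other roots $\beta$. Evaluating sums of two roots at $h_\af$, we see that
\begin{equation}\label{extreme}
\LL_\af\sst C\quad\text{and}\quad\af\notin\Phi+\Phi\qquad\text{for all }\af\in\Phi_e.
\end{equation}

The next proof decomposes a $\frac12$-derivation under the action of $H$, a method that goes back to Leger and Luks~\cite{LL}.

\begin{lem}\label{split-der}
Let the decomposition be non-resonant. Then each $\vf\in\Dl(\LL)$ has the form $\vf_0+\ad\nu$, where $\nu\in C\cap\nn$, $\vf_0(H)\sst H$, and $\vf_0$ acts on each $\LL_\af$ by a scalar $\sg(\af)$ such that $\af(\vf_0(h))=\sg(\af)\af(h)$ for all $h\in H$.
\end{lem}
\begin{proof}
The homogeneous components of $\vf$ are $\frac12$-derivations. So let first $\vf(\LL_\af)\sst\LL_{\af+\gm}$ for all $\af\in\Phi\cup\{0\}$ and a fixed $\gm\in H^*$. Then $h(\vf)=\gm(h)\vf$, and \eqref{sym} gives
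\begin{equation}\label{weight}
(\gm-\af)(h)\,\vf(x)=[x,\vf(h)]\qquad(h\in H,\ x\in\LL_\af).
\end{equation}
If $\gm=0$, this reads $\af(h)\vf(x)=\af(\vf(h))x$, so $\vf$ has the properties claimed for $\vf_0$.

Let $\gm\ne0$. For $x=h'\in H$, \eqref{weight} becomes $\gm(h)\vf(h')=\gm(h')\vf(h)$. So $\vf(h)=\gm(h)c$ for some $c\in\LL_\gm$, and $(\gm-\af)(h)\vf(x)=\gm(h)[x,c]$. If $\af\notin K\gm$, then a choice of $h$ with $\gm(h)=0\ne\af(h)$ gives $\vf(x)=0$, and hence $[x,c]=0$. If $\af=\gm$, then $[x,c]=0$ as well. By non-resonance, either $c=0$ or $\gm$ is the only root in $K\gm$. In both cases $c\in C$.

The $\frac12$-derivation $\psi=\vf+\ad c$ vanishes on $H$. By \eqref{weight}, it vanishes on all $\LL_\af$ with $\af\ne\gm$. For $x\in\LL_\gm$ and $y\in\LL_\af$, $\af\in\Phi\setminus K\gm$, we get $[\psi(x),y]=2\psi([x,y])-[x,\psi(y)]=0$. If $\psi(x)\in\LL_{2\gm}$ were non-zero, then $\gm$ and $2\gm$ would both be roots, contrary to non-resonance. Thus $\vf=-\ad c$.

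Finally, since $\dim H<\infty$, only finitely many components of an arbitrary $\vf$ are non-zero on $H$. So only finitely many of the elements $c$ are non-zero.
\end{proof}

\begin{thrm}\label{split}
Let $\LL=H\oplus\nn$ be a non-resonant root space decomposition. The transposed Poisson structures on $\LL$ are exactly the commutative products
\begin{equation}\label{split-product}
h\cdot h'=h\circ h'+[h,[h',\nu]],\qquad h\cdot x=\lb(\af)\af(h)x,\qquad\nn\cdot\nn=\{0\},
\end{equation}
where $h,h'\in H$, $x\in\LL_\af$ and
\begin{equation}\label{circ}
h\circ h'=\mu(h,h')+\sum_{\af\in\Phi_e}\lb(\af)\af(h)\af(h')h_\af.
\end{equation}
Here $\nu\in C\cap\nn$, the function $\lb:\Phi\to K$ vanishes outside $\Phi_e$, the symmetric bilinear map $\mu:H\times H\to Z(\LL)$ vanishes on $H\times(H\cap\LL')$, and the only further condition is that $\circ$ be associative.
\end{thrm}
\begin{proof}
Note that $Z(\LL)$ is the common kernel of the roots in $H$. Also, by \eqref{extreme}, extreme roots vanish on $H\cap\LL'=H\cap[\nn,\nn]$. So, for $\lb$ vanishing outside $\Phi_e$, a commutative product $\circ$ on $H$ has the form \eqref{circ} if and only if
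\begin{equation}\label{character}
H\circ(H\cap\LL')=\{0\}\quad\text{and}\quad\af(h\circ h')=\lb(\af)\af(h)\af(h')\ \text{ for all }\af\in\Phi.
\end{equation}

\textit{Sufficiency.} Let first $\nu=0$. For $x\in\LL_\af$ we have $R_x=-\lb(\af)\ad x$, which lies in $\Dl(\LL)$ by \eqref{extreme}. For $h\in H$, the operator $R_h$ lies in $\G(\LL)$. Indeed, $R_h[h',x]=[R_hh',x]=[h',R_hx]$ by \eqref{character}, while $R_h[\nn,\nn]=[R_h\nn,\nn]=\{0\}$ by \eqref{extreme} and \eqref{character}. So the product is a symmetric $\frac12$-biderivation. For general $\nu$ we add to it the mutational structure defined by $\nu$, which vanishes on $\LL\times\nn$.

It remains to decide when $(a\cdot b)\cdot c$ is symmetric in $a,b,c$. If at least two of the factors lie in $\nn$, the product is zero. If the factors are $h,h'\in H$ and $x\in\LL_\af$ in any order, it equals $\lb(\af)^2\af(h)\af(h')x$. Finally, writing $\nu=\sum\nu_\gm$ with $\nu_\gm\in\LL_\gm$, we have
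\[
(h\cdot h')\cdot h''=(h\circ h')\circ h''+2\sum_\gm\lb(\gm)\gm(h)\gm(h')\gm(h'')\nu_\gm.
\]
Hence $\cdot$ is associative if and only if $\circ$ is.

\textit{Necessity.} Let $\cdot$ be a transposed Poisson structure. Write $R_u=\vf_u+\ad\nu_u$ as in Lemma~\ref{split-der}, with scalars $\sg_u(\af)$. For $h\in H$ and $x\in\LL_\af$, commutativity gives
\[
\sg_h(\af)x=\vf_x(h)+[\nu_x,h].
\]
The component in $H$ shows that $\vf_x(H)=\{0\}$. So all $\sg_x(\beta)$ vanish, and $x\cdot\nn=\{0\}$. The component in $\LL_\af$ reads $\sg_h(\af)x=-\af(h)(\nu_x)_\af$. Hence $\sg_h(\af)=\lb(\af)\af(h)$ for some $\lb(\af)\in K$, and $\LL_\af\sst C$ whenever $\lb(\af)\ne0$.

Put $h\circ h'=\vf_h(h')$. This is the component of $h\cdot h'$ in $H$, so $\circ$ is commutative. The second condition in \eqref{character} holds by Lemma~\ref{split-der}. The first one follows from \eqref{cyc} and $\nn\cdot\nn=\{0\}$. The component of $h\cdot h'$ in $\LL_\gm$ is $-\gm(h')(\nu_h)_\gm$. Being symmetric in $h,h'$, it equals $\gm(h)\gm(h')\nu_\gm$ for some $\nu_\gm\in C\cap\LL_\gm$, and only finitely many $\nu_\gm$ are non-zero. This gives \eqref{split-product} with $\nu=\sum\nu_\gm$.

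Finally, let $\lb(\af)\ne0$. As $\LL_\af\sst C$, non-resonance implies that no other root is proportional to $\af$. By \eqref{character}, each root $\beta$ is a common eigenvector of the operators on $H^*$ dual to $h'\mapsto h\circ h'$, with eigenvalue $\lb(\beta)\beta(h)$. Since $\lb(\af)\af\ne\lb(\beta)\beta$ for all $\beta\ne\af$, the root $\af$ is not in the span of the others. So $\af\in\Phi_e$. The associativity of $\circ$ now follows from the computation in the first part of the proof.
\end{proof}

\begin{exm}
Let $\LL$ be the Lie incidence algebra of a finite poset $X$, with its basis $\{e_{xy}\mid x\le y\}$, and let $H$ be spanned by the elements $e_x=e_{xx}$. The roots are $h\mapsto h(x,x)-h(y,y)$ for $x<y$. They are pairwise non-proportional, so Theorem~\ref{split} applies. Such a root is extreme exactly when $\{x,y\}$ is a bridge of the comparability graph of $X$. For connected $X$ these are the extreme pairs of~\cite{KKinc}, and $\mu$, $\nu$, $\lb$ give the three families found there.

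Associativity has to be imposed on the whole product \eqref{circ} rather than on $\mu$. This corrects the main theorem in the arXiv version of~\cite{KKinc}, by which any sum of structures from the three families is a transposed Poisson structure. For instance, let $X=\{1<2\}$. Add the structure of Poisson type $e_2\cdot e_2=e_1+e_2$ to the $\lb$-structure
\[
-e_1\cdot e_1=e_1\cdot e_2=-e_2\cdot e_2=e_2,\qquad e_1\cdot e_{12}=-e_2\cdot e_{12}=e_{12}.
\]
In the sum, $(e_1\cdot e_1)\cdot e_2=-e_1$, whereas $e_1\cdot(e_1\cdot e_2)=e_2$.
\end{exm}

\begin{exm}
Let $\LL$ be a standard parabolic subalgebra of a finite-dimensional complex simple Lie algebra of rank at least $2$, with highest root $\theta$. If $\pm\gm\in\Phi$, then the corresponding copy of $\Sl_2$ acts non-trivially on the sum of the remaining root spaces of $\LL$. Hence so do $e_\gm$ and $e_{-\gm}$, and the decomposition is non-resonant. We have $Z(\LL)=\{0\}$ and $C\cap\nn\sst\mathbb Ce_\theta$. Since $\theta$ is a sum of two positive roots, \eqref{extreme} shows that $\Phi_e=\emptyset$. So $\LL$ has a non-trivial transposed Poisson structure if and only if $e_\theta\in C$, that is, $\theta$ is orthogonal to the simple roots of the Levi factor. In this case all the structures are $h\cdot h'=t\,\theta(h)\theta(h')e_\theta$, $t\in\mathbb C$, the other products being zero.
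\end{exm}

\begin{exm}
Let $\LL$ be a complex Kac--Moody algebra. The copies of $\Sl_2$ attached to the simple roots act locally finitely and generate $\LL'$, and the centralizer of $\LL'$ is $Z(\LL)$ (see \cite[Chapters 1 and 3]{Kac}). By Lemmas~\ref{ideal} and~\ref{sl2}, every transposed Poisson structure on $\LL$ is of Poisson type.
\end{exm}

\begin{exm}
Let $\ch K=0$. The perfect Lie algebra $\Sl_2\otimes K[t]/(t^2)$ has the non-scalar $\frac12$-derivation given by multiplication by $t$. By Theorems~\ref{finite-dim} and~\ref{existence}, it has no non-zero $\frac12$-biderivations. This answers the first part of \cite[Question 2]{BFK}; compare~\cite{KKh}.

Question 4 of~\cite{BFK} asks for a non-perfect Lie algebra without non-trivial transposed Poisson structures, and for a perfect non-semisimple one that has some. By Theorem~\ref{finite-dim}, $\mathfrak{gl}_n\ltimes K^n$ with $n\ge2$ is an algebra of the first kind, as it has $C=\{0\}$. There is no finite-dimensional algebra of the second kind.
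\end{exm}

\begin{exm}
Let $\ch K=0$, and let $U_+$, $U_-$ be two copies of the standard $\Sl_2$-module, with its invariant skew-symmetric form $\langle\cdot,\cdot\rangle$. Consider
\[
\widetilde\LL=(\Sl_2\oplus Kd)\ltimes(U_+\oplus U_-\oplus Kz),\qquad[d,u_\pm]=\pm u_\pm,\quad[u_+,w_-]=\langle u,w\rangle z,
\]
where $z$ is central and $U_\pm$ are abelian. It is a non-split central extension of $\LL=\widetilde\LL/Kz$, and it carries the non-trivial structure $d\cdot d=z$.

On the other hand, $\LL$ has $C=\{0\}$. So $\LL$ has no non-zero $\frac12$-biderivations, and $\Dl(\LL)=\G(\LL)$. The $(\Sl_2\oplus Kd)$-modules $\Sl_2$, $Kd$, $U_+$, $U_-$ are absolutely simple and pairwise non-isomorphic, so an element of $\G(\LL)$ acts on each of them by a scalar. These scalars coincide, because $\Sl_2$ and $d$ act non-trivially on $U_\pm$. Thus all $\frac12$-derivations of $\LL$ are scalar. This answers \cite[Question 3]{BFK}: a one-dimensional central extension can have non-trivial transposed Poisson structures when the original Lie algebra has none.
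\end{exm}

\begin{thebibliography}{99}

\bibitem{bai20} C. Bai, R. Bai, L. Guo, Y. Wu, Transposed Poisson algebras, Novikov--Poisson algebras and 3-Lie algebras, J. Algebra 632 (2023), 535--566.

\bibitem{BBO} I. Bajo, S. Benayadi, H. Oubba, Non-existence of symmetric biderivations on finite-dimensional perfect Lie algebras, arXiv:2503.13059.

\bibitem{BFK} P. D. Beites, B. L. M. Ferreira, I. Kaygorodov, Transposed Poisson structures, Results Math. 79 (2024), no. 2, 93. The questions are numbered as in arXiv:2207.00281.

\bibitem{BZ} M. Bre\v{s}ar, K. Zhao, Biderivations and commuting linear maps on Lie algebras, arXiv:1801.01109.

\bibitem{FO26} A. Fern\'andez Ouaridi, On simple transposed Poisson algebras, arXiv:2604.26115.

\bibitem{FKL} B. L. M. Ferreira, I. Kaygorodov, V. Lopatkin, $\frac12$-derivations of Lie algebras and transposed Poisson algebras, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 115 (2021), 142.

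\bibitem{fil98} V. T. Filippov, On $\delta$-derivations of Lie algebras, Siberian Math. J. 39 (1998), 1218--1230.

\bibitem{fil99} V. T. Filippov, $\delta$-derivations of prime Lie algebras, Siberian Math. J. 40 (1999), 174--184.

\bibitem{Kac} V. G. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem{KKwitt} I. Kaygorodov, M. Khrypchenko, Transposed Poisson structures on Witt type algebras, Linear Algebra Appl. 665 (2023), 196--210.

\bibitem{KKinc} I. Kaygorodov, M. Khrypchenko, Transposed Poisson structures on Lie incidence algebras, J. Algebra 647 (2024), 458--491. We refer to the arXiv version of September 2023.

\bibitem{KKh} I. Kaygorodov, A. Khudoyberdiyev, Transposed Poisson structures on solvable and perfect Lie algebras, arXiv:2310.00624.

\bibitem{KKS} I. Kaygorodov, A. Khudoyberdiyev, Z. Shermatova, Transposed Poisson structures on Virasoro-type algebras, arXiv:2406.15532.

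\bibitem{KLZ} I. Kaygorodov, V. Lopatkin, Z. Zhang, Transposed Poisson structures on Galilean and solvable Lie algebras, J. Geom. Phys. 187 (2023), 104781.

\bibitem{LaRosa} G. La Rosa, Transposed Poisson structures in graded and algebroid geometry, arXiv:2610.22629.

\bibitem{LL} G. F. Leger, E. M. Luks, Generalized derivations of Lie algebras, J. Algebra 228 (2000), 165--203.

\bibitem{YH} L. Yuan, Q. Hua, $\frac12$-(bi)derivations and transposed Poisson algebra structures on Lie algebras, Linear Multilinear Algebra 70 (2022), 7672--7701.

\bibitem{ZZ} A. Zohrabi, P. Zusmanovich, A $\delta$-first Whitehead lemma, J. Algebra 586 (2021), 1171--1176.

\bibitem{Z10} P. Zusmanovich, On $\delta$-derivations of Lie algebras and superalgebras, J. Algebra 324 (2010), 3470--3486.

\end{thebibliography}

\end{document}
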